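# Quantum melting of commensurate solids in the van der Waals Rydberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a laser-driven chain of Rydberg atoms has no crystalline ground state order when the Rabi frequency $\Omega$ is small and the detuning obeys $\Delta\le c\,\Omega^{6/7}$. The result holds for the microscopic Hamiltonian with its full van der Waals interaction and excludes all periods at once. At every nonzero wave vector, the normalized Bragg intensity is bounded by a negative power of the length. We also show that the excitations remain almost equally spaced for $\Omega^{12/13}\ll\Delta\ll1$. Between the two lines, the ground state is locally solid but detached from the lattice.

---

A solid on a lattice can yield to quantum fluctuations in two ways. It can detach from the lattice, which restores translation symmetry, and it can lose the regular spacing of its particles. Weimer and Büchler argued that a driven Rydberg chain does these in turn [1]. The commensurate solids of the classical devil's staircase [2] first melt into a floating solid, which becomes a paramagnet along a line $\Delta\sim\Omega^{12/13}$. Their argument uses perturbation theory, effective Hamiltonians for the defects, and mean-field theory.

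This picture has since been developed by field theory [3,4] and tested numerically at short periods [5–7], and a floating phase has been observed in atom arrays [8]. To our knowledge, the melting has not been proved for the microscopic Hamiltonian. The broken symmetry is discrete, so the Mermin–Wagner theorem [9] and its extension to singular potentials [10] do not apply. Roughening theorems do restore discrete symmetries [11–14], but they concern classical height functions with special classes of potentials. Here the drive changes the number of particles, so there is no natural height function. Moreover, the interaction has both a hard core and infinite range.

In this Letter we prove the first melting, and show that it occurs parametrically before the spacing of the excitations is lost. From Fröhlich and Spencer [11] we take the idea of removing an integer constraint scale by scale with spin waves. We implement it with real shifts and positive weights, which tolerate a hard core. We do not prove an algebraic lower bound on correlations or the transition to the paramagnet.

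We consider an open chain with one two-level atom per site, in units $\hbar=C_6/a^6=1$. Up to a constant and a change of sign of the Rydberg state, the Hamiltonian of Ref. [1] is

$$
H=\sum_{x<x'}\frac{n_xn_{x'}}{|x-x'|^6}-\Delta\sum_x n_x-h\sum_x\sigma_x,\qquad h=\frac\Omega2 . \tag{1}
$$

Here $n_x$ counts the excitation at site $x$, and $\sigma_x$ flips that atom. The ground state $\Psi$ is unique and positive by the Perron–Frobenius theorem. We write $E_0$ for its energy and $\eta$ for the random set of excited sites, distributed as $\Psi^2$.

**Theorem 1.** *There are constants $c,\Omega_0>0$ with the following property. Let $0<\Omega\le\Omega_0$, $\Delta\le c\,\Omega^{6/7}$ and $L\ge L_0(\Omega)$, and let the chain contain $[-L,L]$. Up to an error $L^{-1/2}$ in total variation, the pair*

$$
\big(\eta\text{ on }|x|\le L^{3/4},\ \ \eta\text{ on }|x|>L\big)
$$

*has the same law as $(\eta'+\Sigma\text{ on }|x|\le L^{3/4},\ \eta'')$. Here $\eta',\eta''$ are random patterns, and the translation $\Sigma$ is a sum of $\lfloor c\log L\rfloor$ fair $\{0,1\}$ coins, independent of $(\eta',\eta'')$.*

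Thus the far part of the chain cannot fix the position of the central pattern. Let $f$ be a local function of the occupations and $f_1$ its translate by one site. Let $f'$ depend only on $|x|>L$, with $|f|,|f'|\le1$. Comparing $\Sigma$ with $\Sigma+1$ gives, for large $L$,

$$
|\langle (f-f_1)f'\rangle|\le C(\log L)^{-1/2}. \tag{2}
$$

The bulk occupation statistics are therefore translation invariant, and no distant measurement selects a crystal.

Next let $A$ be the average of $e^{ikx}n_x$ over $|x|\le L^{3/4}$, with $|k|\le\pi$. Translation by $s$ multiplies $A$ by $e^{iks}$, up to $O(sL^{-3/4})$. Averaging over $\Sigma$ gives a factor of modulus $|\cos(k/2)|^{\lfloor c\log L\rfloor}$, so $|\langle Af'\rangle|\le CL^{-c'k^2}$. Cut a segment of $\mathcal L$ sites into such windows, with $L=\mathcal L^{1/2}$. Pairs of nearby windows and windows near the ends contribute $O(L/\mathcal L)$. Hence

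$$
\Big\langle\Big|\frac1{\mathcal L}\sum_{x=1}^{\mathcal L}e^{ikx}n_x\Big|^2\Big\rangle\le C(\Omega)\,\mathcal L^{-c'k^2/2} \tag{3}
$$

with an absolute constant $c'>0$. This excludes Bragg peaks at every commensurate or incommensurate wave vector.

The proof has three steps. (i) We bound local fluctuations of the imaginary-time paths. (ii) We map the paths exactly onto a smooth surface with rare pinning defects. (iii) We remove the defects scale by scale.

The absolute constants $\ell_0,\ 1/\delta,\ M,\ p,\ W,\ \kappa$ below are chosen in this order, each large in terms of the preceding ones, with $M$ and $p$ integers. The symbol $C$ denotes constants independent of them, and $C_p$ may depend on $p$. Define a length $d$ and a time $\tau$ by

$$
h=\kappa d^{-7},\qquad \tau=d^8/\kappa . \tag{4}
$$

For suitable $c$ and $\Omega_0$, the hypotheses say that $\Delta\le d^{-6}$ and that $d$ is as large as we need.

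We begin with step (i). Expanding $\langle\Psi|e^{-2TH}|\Psi\rangle$ in $h$ gives a probability measure on paths $\eta_t$, $|t|\le T$, with weight

$$
\Psi(\eta_{-T})\Psi(\eta_T)\,h^{\#\text{flips}}\exp\Big(-\int H_0(\eta_t)\,dt\Big),
$$

where $H_0$ is the diagonal part of $H$. Each $\eta_t$ has the law of $\eta$. We take $T$ larger than all times used below and divide time into *slabs* $[j\tau,(j+1)\tau)$. A *cell* is the product of an interval of length $12d$ and six consecutive slabs.

Call nonnegative random variables $Y_i$ *$\epsilon$-small* if $\mathbb E\prod_{i\in I}Y_i\le\epsilon^{|I|}$ for every finite $I$. We use three elementary facts.

- Since $y\le e^{y-1}$, it suffices that $\mathbb E\exp(\sum_I Y_i/\epsilon)\le e^{|I|}$ for every $I$.
- Adding a constant $a$ to each variable replaces $\epsilon$ by $\epsilon+a$.
- A sum of $n$ $\epsilon$-small families of indicators is $n\epsilon^{1/n}$-small. To see this, expand the product and keep only the most frequent family in each term.

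**Lemma 1.** *For disjoint cells, the following variables are $\epsilon$-small. Here $N_t$ is the number of excitations in the cell at time $t$.*

| | Variable | $\epsilon$ |
|---|---|---|
| (a) | indicator that two excitations are ever within distance $W^2$ | $e/d$ |
| (b) | $\int dt\sum r^{-8}$, over pairs at distance $W^2<r\le d/2$ | $16/W^4$ |
| (c) | $d^{-8}\int N_t^2\,dt$ | $C/\kappa$ |
| (d) | $d^{-2}$ times the number of flips | $C/\kappa$ |
| (e) | number of pairs (site, slab) on which $n_x\equiv1$ | $Ce^{-\kappa/2}$ |

*Proof.* Fix a set of sites $\mathcal R$, a distance $1\le y\le d/2$, and $\lambda\ge1$. For $x\in\mathcal R$, let $\varphi_x$ be the potential at $x$ due to the other excitations in $\mathcal R$ within distance $y$. Set $V_y=\frac12\sum_{x\in\mathcal R} n_x\varphi_x$ and $K_y=\sum_{x\in\mathcal R}\sigma_x\mathbb 1(\varphi_x>0)$. We claim that

$$
H-\tfrac12V_y-(\lambda-1)hK_y\ \ge\ E_0-8\lambda^2h^2y^6|\mathcal R| . \tag{5}
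$$

It suffices to test this on a normalized state $\Phi\ge0$. Measure the set $S$ of excitations in $\mathcal R$ with $\varphi_x>0$, and delete them. This lowers the interaction by at least $V_y$ and costs $\Delta|S|\le 2d^{-6}y^6V_y\le V_y/32$. Flips outside $K_y$ leave $S$ unchanged and keep their contribution to the energy. All other off-diagonal contributions are nonpositive. The variational principle for the resulting mixed state gives

$$
E_0\le\langle H+hK_y-\tfrac{31}{32}V_y\rangle_\Phi .
$$

For $\varphi_x>0$ we have $\varphi_x\ge y^{-6}$, and

$$
2\lambda h\,\Phi(\eta)\Phi(\eta\cup x)\le\tfrac18\varphi_x\Phi(\eta\cup x)^2+8\lambda^2h^2y^6\Phi(\eta)^2 .
$$

Summation yields $\lambda h\langle K_y\rangle\le\frac14\langle V_y\rangle+8\lambda^2h^2y^6|\mathcal R|$, which proves (5).

Inserting a factor $e^{\frac12\int V_y}$, or a factor $\lambda$ for certain flips, replaces $H$ in slab $j$ by a perturbed operator $H_j$. The expectation of the insertion is at most $\prod_j\|e^{-\tau(H_j-E_0)}\|$. Let $U_y=\int V_y\,dt$ for one cell, and let $\mathcal N_y$ count its flips with $\varphi_x>0$. For $m$ disjoint cells, (4) and (5) give

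$$
\mathbb E\prod_{\text{cells}}\lambda^{\mathcal N_y}e^{U_y/2}\le\exp\big(C\lambda^2\kappa y^6d^{-5}m\big). \tag{6}
$$

For (a), take $y=W^2$ and $\lambda=d$, so that the right side is at most $e^m$. A close pair is either created or destroyed in the cell, or persists for the time $6\tau$. In both cases the factor of that cell is at least $d$.

For (b), let $y$ run over the numbers $2^{-n}d>W^2$ with $n\ge1$. The variable is at most $\sum_y4y^{-2}U_y$. The weights $\vartheta_y=W^4/(2y^2)$ sum to less than one. Hölder's inequality and (6) with $\lambda=1$ give

$$
\mathbb E\exp\Big(\sum_{\text{cells}}\sum_y\vartheta_yU_y/2\Big)\le e^{C\kappa W^4m/d}\le e^m .
$$

For (c), dividing the cell into intervals of length $d/2$ shows that $N_t^2\le C(1+d^6V_{d/2})$. The variable is thus at most $C/\kappa+Cd^{-2}U_{d/2}$. By (6) and Jensen's inequality, $U_{d/2}$ is $C\kappa d$-small.

For (d), use $h\sigma_x\le d^{-6}n_x+h^2d^6$, the bound on $N_t$, and (5). If $\mathcal R$ is the section of $m$ cells, they give $h\sum_{\mathcal R}\sigma_x\le C(H-E_0)+Cmd^{-6}$. For $\vartheta\le1/C$ it follows that $\mathbb E(1+\vartheta)^{\#\text{flips}}\le\exp(C\vartheta md^2/\kappa)$. Take $\vartheta=\kappa/(Cd^2)$.

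For (e), choose one pair (site, slab) in each cell. Condition on the path elsewhere, with these sites excited at both ends of their slabs. Because the interaction is repulsive, each path has weight at least

$$
h^{\#\text{flips}}\exp(-d^{-6}\times\text{unexcited time})
$$

relative to the fully excited one. This lower bound is the path weight of independent atoms with Hamiltonian $d^{-6}(1-n)-h\sigma$. Their propagator between excited states is at least $\frac12e^{\gamma t}$, where

$$
\gamma=\sqrt{d^{-12}/4+h^2}-d^{-6}/2\ge\kappa/(2\tau).
$$

Let $\bar n$ denote the time average of $n_x$ on a chosen slab. Splitting the propagator at the time of this average shows that all $m$ sites stay excited with probability at most $(4e^{-\kappa/2})^m\,\mathbb E\prod\bar n$. Sum over the choices and use (c), which makes $\tau^{-1}\int N_t\,dt$ $C$-small. ∎

We turn to step (ii). A *rod* is a maximal time interval during which a site is excited. Two rods at distance $r$ with temporal overlap $t$ carry the factor $e^{-tr^{-6}}$, which vanishes for $r=0$ and $t>0$.

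Cut a rod born in slab $j$ at the times $(j+2)\tau,(j+3)\tau,\dots$. Its first *piece* belongs to row $j$, and each later piece belongs to the row of its slab. Consecutive pieces carry a *tie*, the indicator that their sites agree. Pieces that overlap in time have rows differing by at most one.

We group the pieces into blocks labelled by $v=(i,j)\in\mathbb Z^2$, and write $|\cdot|$ for the $\ell^1$ norm. Fix a square $\Lambda$ centered at the origin. Independently of the path, draw *markers* $X_v=id+\theta_v$. Here $\theta=0$ outside $\Lambda$, and inside it has density proportional to

$$
\prod_e e^{-(\nabla_e\theta)^2/2d}\,\mathbb 1(|\nabla_e\theta|\le d/10),
$$

the product running over nearest-neighbor edges.

Multiplying a Gaussian density by a log-concave function cannot increase the variance of a linear functional [15]. Applying this also to exponential tilts, and using the symmetry $\theta\to-\theta$, gives

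$$
\mathbb E\,\theta_0^2\le Cd\log|\Lambda|,\qquad \mathbb E\,e^{\sum_e b_e\nabla_e\theta}\le e^{d\sum_e b_e^2/2}. \tag{7}
$$

In particular, the indicators of $|\nabla_e\theta|>d/20$ are $2e^{-d/800}$-small.

Let $\chi(u)=\sin^2(\pi u/d+\pi/4)$ for $|u|\le d/4$, extended by $0$ on the left and by $1$ on the right. Assign each piece at site $x$ in row $j$, independently, to block $(i,j)$ with probability

$$
\chi(x-X_{i,j})\,\chi(X_{i+1,j}-x).
$$

These probabilities sum to one. A piece of that block lies within $d/4$ of $[X_{i,j},X_{i+1,j}]$. The marker constraint then has three consequences.

- Tied pieces lie in blocks at distance at most $3$.
- Overlapping pieces in blocks at distance $R\ge4$ are at least $0.3Rd$ apart.
- The cell $\mathcal C_v$ centered at $(X_v,j\tau)$ spans the sites of all blocks within distance $3$ of $v$. Cells of blocks at distance at least $30$ are disjoint.

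Since the markers are independent of the path, Lemma 1 applies to these cells.

Put $z_v=\lfloor\theta_v\rfloor$ and $W'=W+M+1$. For each edge meeting $\Lambda$, independently draw $c_e$ uniformly within distance $W'$ of $\nabla_ez$. This introduces a *window* factor $\mathbb 1(|\nabla_ez-c_e|\le W')$.

The group $\mathbb Z^\Lambda$ acts by translating each block together with its marker, keeping all times and all $c_e$ fixed. It preserves the underlying counting and Lebesgue measures. We condition on the orbit, on which $z$ is a coordinate.

The conditional weight of $z$ is the product of the windows and of factors $F(z_v-z_{v'})$. These come from interactions, ties, markers, and the second $\chi$ of each assignment. We will choose $\Lambda$ so that the marker and assignment factors already keep its pieces inside the chain.

To *split* a factor $F=F_1+F_2$, with $F_1,F_2\ge0$, means to label it *closed* with probability $F_1/F$ and *open* otherwise [16]. Conditioning on the label replaces $F$ by $F_1$ or $F_2$. We perform three rounds of splitting.

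First, the windows confine $z_v-z_{v'}$ to an interval $Y$ of length at most $4WR$, where $R=|v-v'|$. This interval depends only on the orbit. Suppose that $F>0$ and $|(\log F)''|\le\varkappa$ on $Y$. Lowering the midpoint tangent of $\log F$ by $\varkappa|Y|^2/8$ gives an exponential $F_1$ with

$$
F_1\le F\le F_1e^{\varkappa|Y|^2/4}\quad\text{on }Y .
$$

The factor then opens with probability at most $4\varkappa W^2R^2$. If $F$ vanishes somewhere on $Y$, take $F_1=0$. The closed factors multiply to a constant times $e^{B\cdot z}$, for some vector $B$.

Second, set $\phi_v=z_v+\xi_v$, with $\xi_v$ independent and uniform in $[0,1)$ on $\Lambda$ and zero outside. Define

$$
u_e=\frac{\nabla_e\phi-c_e}{W},\qquad \psi(u)=(1-u^{2p})_+^2 .
$$

Split each window with $F_1=\psi(u_e)$. This is allowed because $|u_e|<1$ implies $|\nabla_ez-c_e|<W+1$. Given the path, markers, assignments and $\xi$, the $u_e$ are independent and uniform on intervals containing $[-1,1]$. The windows therefore open independently, with probability at most $C(M/W+1/p)$. On closed windows, $u_e$ has sub-probability density at most $\psi/2$.

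Third, write $e^{B\cdot z}=e^{B\cdot\phi}\prod_ve^{-B_v\xi_v}$. If $v$ belongs to no open factor so far, split $e^{-B_v\xi_v}$ with $F_1=e^{-|B_v|}$. Otherwise absorb it into an open factor at $v$.

Call the vertex set of each open factor *pinned*. Count the exterior of $\Lambda$ as one further pinned set.

**Lemma 2.** *Given the orbit and all labels, $\phi$ has a density*

$$
\Pi(\phi)\propto e^{B\cdot\phi}\prod_{e\in\mathcal E}\psi(u_e)\prod_Dw_D(\phi). \tag{8}
$$

*Here $D$ runs over the pinned sets, and $\mathcal E$ consists of the edges contained in no $D$. Each $w_D\ge0$ depends only on $\phi|_D$ and is unchanged when an integer is added to $\phi$. For sets $D_1,\dots,D_m$ of one or two vertices that meet $\Lambda$ and have mutual distance at least $30$,*

$$
\mathbb P(\text{all }D_i\text{ are pinned})\le\prod_i\delta\,(1+\operatorname{diam}D_i)^{-5}. \tag{9}
$$

*Proof.* Equation (8) follows from the construction, after absorbing into $w_D$ the weights of closed edges inside $D$.

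A pair at distance $R\ge4$ can be pinned only by an interaction. The curvature of an interaction factor is at most $C(Rd)^{-8}$ times the overlap of its two pieces. The pair therefore opens with conditional probability at most $CW^2R^{-6}$ times the sum of the variables (c) of its two cells. The joint probability for such pairs is at most $\prod CW^2\kappa^{-1}R^{-6}$.

For sets of diameter at most $3$, we show that each possible cause has $\epsilon$-small indicators, with $\epsilon$ as small as we please.

1. A tie, or the assignment factor of a later piece, requires a rod to cross an entire slab. Use (e).
2. Interactions at distance at most $W^2$ are covered by (a).
3. For other interactions, the distance $r$ changes by at most $r/2$ on $Y$. They open with conditional probability at most $CW^2$ times the sum of (b) and (c).
4. Consider a first piece at distance $u$ from the point where its second $\chi$ vanishes. It is assigned to the block with probability at most $Cu^2/d^2$. Since $|(\log\chi)''|\le C/u^2$, it then opens with probability at most $CW^2/u^2$. The product is $CW^2/d^2$, and each first piece starts with a flip. Use (d).
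5. A marker factor with $|\nabla_e\theta|\le d/20$ opens with probability at most $CW^2/d$. The other marker factors are covered by (7).
6. Open windows were estimated above.
7. A single vertex $v$ opens with probability at most $2|B_v|$, and only if its four edges obey $|\nabla_ez-c_e|\le W+1$ and it belongs to no open factor of the first round. Condition on that round. Changing $z_v$ by $M\operatorname{sgn}B_v$ respects the windows and multiplies the weight by $e^{M|B_v|}$. The condition on the edges thus holds at all chosen vertices with probability at most $\prod e^{-M|B_v|}$. Since $2xe^{-Mx}\le1/M$, this cause is $1/M$-small.

Add these causes by the rule for sums of indicators. Hölder's inequality, with powers $5/6$ for the long pairs and $1/6$ for the short sets, then gives (9). ∎

We now carry out step (iii). Set

$$
\ell_{\nu+1}=\ell_\nu^{11/10},\qquad r_\nu=\ell_\nu^{21/20}.
$$

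At each stage $\nu=0,1,\dots$ we change variables and condition on further labels, keeping the form (8). The sets $D$ will be either pinned or *free*. For a free set, $w_D$ is unchanged by adding any real constant to $\phi$. Initially no set is free.

At stage $\nu$, an *island* is a nonempty set of pinned points that has diameter at most $\ell_\nu$, contains every pinned set it meets, and is farther than $\ell_{\nu+1}/100$ from all other pinned points. Let $o$ be its lexicographically first point, and let $Q$ be the ball of radius $r_\nu$ about $o$. We will replace the island by $Q$, which will be either free or pinned. These balls lie in $\Lambda$ and have mutual distance at least $\ell_{\nu+1}/200$.

Let $\mathsf d_\nu$ be the graph distance in which edges inside previously freed balls have length zero. Then

$$
\mathsf d_\nu(v,v')\ge\beta_\nu|v-v'|\quad\text{for }|v-v'|\ge\ell_\nu,\qquad\beta_\nu\ge\tfrac12 . \tag{10}
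$$

We prove this by induction, starting from $\beta_0=1$. A shortest $\mathsf d_{\nu+1}$ path may be taken to visit each newly freed ball in one stretch. Suppose it visits $m$ of them, and let $S$ be the sum of the displacements of its portions outside them. Then $m\le1+200S/\ell_{\nu+1}$ and $|v-v'|\le S+2r_\nu m$. Its length is at least $\beta_\nu(S-2\ell_\nu)$, since only the first and last portions can have displacement below $\ell_\nu$. We may thus take $\beta_{\nu+1}=\beta_\nu(1-500r_\nu/\ell_{\nu+1})$. The product of these factors exceeds $1/2$ for large $\ell_0$.

For each island, put $\rho_\alpha=8^\alpha\lceil\ell_\nu\rceil$ for $\alpha=1,\dots,J_\nu$, where $J_\nu$ is maximal with $4\rho_{J_\nu}\le r_\nu$. Then $8^{J_\nu}\ge\ell_\nu^{1/25}$. Define the spin waves

$$
a_\alpha(v)=\min\big\{1,\ \big(2-\mathsf d_\nu(o,v)/\rho_\alpha\big)_+\big\}.
$$

Each equals one on the island, vanishes outside $Q$, and is constant on every free ball. Its gradient is at most $1/\rho_\alpha$. By (10), the gradient is supported on edges of $\mathcal E$ in the annulus $\rho_\alpha\le|v-o|\le4\rho_\alpha$. These annuli are disjoint.

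Draw independent $s_\alpha$ uniformly from $[0,1]$, and pass to $\phi'=\phi+\sum_\alpha s_\alpha a_\alpha$. Define

$$
g_\alpha(\phi,t)=e^{tB\cdot a_\alpha}\prod_{e:\nabla_ea_\alpha\ne0}\psi\big(u_e+t\nabla_ea_\alpha/W\big).
$$

Let $w_I$ be the product of the pinned factors of the island. In the joint density of $(\phi',s)$, the variables $s_\alpha$ of this island occur only in

$$
w_I\Big(\phi'-\sum_\alpha s_\alpha\Big)\prod_\alpha g_\alpha(\phi',-s_\alpha). \tag{11}
$$

Split each $g_\alpha$ with $F_1=\min_{0\le s\le1}g_\alpha(\phi',-s)$. We say that the annulus *succeeds* if its label is closed and *fails* otherwise. For a failure, also record whether the annulus is *rough*, meaning that the values before the shift obey

$$
\sum_{e:\nabla_ea_\alpha\ne0}(1-|u_e|)^{-2}>W\rho_\alpha^2 .
$$

This additional label depends only on $s_\alpha$ and on gradients of $\phi'$.

Condition on the labels and integrate (11) over $s$. Together with the remaining edge weights inside $Q$, this defines $w_Q(\phi')$, which is invariant under integer shifts.

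If some annulus succeeds, its $s_\alpha$ occurs only in $w_I$ and is integrated over a full period. Then $w_Q$ is invariant under all real shifts, and we declare $Q$ free. If all annuli fail, we declare $Q$ pinned and call it a *failed ball*. Treating all islands simultaneously restores the form (8).

Two properties of this construction will be needed. Edges still in $\mathcal E$ retain their original values $u_e$. Also, given $\phi'$ and the labels, the variables $s$ of different islands are independent. Their law for one island depends only on $\phi'|_Q$ and is invariant under integer shifts.

**Lemma 3.** *Specify $m$ disjoint annuli by their stages, centers and indices. Then*

$$
\mathbb P(\text{all are used and fail})\le(16/M)^{m/2}. \tag{12}
$$

*Proof.* Roughness implies the same inequality for the sum over all originally closed windows in the annulus, evaluated at the original $u_e$. That sum has mean at most $C_p\rho_\alpha^2$, because $\psi(u)\le C_p(1-|u|)^2$. By independence and Markov's inequality, the rough failures are $C_p/W$-small, and hence $4/M$-small.

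Now consider a non-rough annulus, and set $\hat g(t)=g_\alpha(\phi,t)/g_\alpha(\phi,0)$. Each of its edges has $1-|u_e|\ge W^{-1/2}\rho_\alpha^{-1}$. For $|t|\le M$, the shift reduces this distance by at most one half. Since $|(\log\psi)''|\le C_p(1-|u|)^{-2}$, we obtain

$$
|(\log\hat g)''|\le 4C_p/W\le M^{-2}\qquad(|t|\le M).
$$

Write $b=(\log\hat g)'(0)$. The annulus fails with probability at most

$$
1-\min_{|t|\le1}\hat g(t)\le|b|+M^{-2}\le\frac{e^{M|b|}}M\le\frac{e^{1/2}}M\big[\hat g(M)+\hat g(-M)\big].
$$

For integers $t_\alpha$, the shift $\phi\to\phi+\sum t_\alpha a_\alpha$ leaves every $w_D$ unchanged. It therefore multiplies $\Pi$ by $\prod\hat g_\alpha(t_\alpha)$, so this product has expectation at most one. Consequently, the non-rough failures at one stage are $4/M$-small, conditionally on all earlier labels. Successive conditioning extends this to several stages.

There are $2^m$ ways to divide the annuli into rough and non-rough ones. In each, one class has at least $m/2$ members. This proves (12). ∎

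Choose $M$ so that $(16/M)^{1/2}\le8^{-1000}$. Disjoint balls then all fail with probability at most $\prod\ell_\nu^{-40}$.

We next show that pinned points die out, by the usual induction for sparse sets [17]. Call a point *$\nu$-bad* if it is pinned at the start of stage $\nu$ and no initial pinned set of diameter above $\ell_\nu/100$ comes within $\ell_\nu/10$ of it. If $v$ is $(\nu+1)$-bad, one of the following holds.

1. It lies in a failed ball of stage $\nu$.
2. An initial pinned pair with diameter in $(\ell_\nu/100,\ell_{\nu+1}/100]$ comes within $\ell_{\nu+1}/50$ of it.
3. It is $\nu$-bad, and another $\nu$-bad point lies at a distance in $(\ell_\nu/2,\ell_{\nu+1}/60]$.

Indeed, if the first two alternatives fail, all nearby pinned sets at stage $\nu$ have diameter at most $\ell_\nu/100$. If the third also failed, the pinned points within $\ell_\nu/2$ of $v$ would form an island. Then $v$ could remain pinned only through a failed ball.

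Iterating these alternatives gives each $\nu$-bad point a *witness*. This is a family of initial pinned sets and failed balls, all within $\ell_\nu/10$ of the point and at mutual distance at least $30$. A $0$-witness is one initial set. A $(\nu+1)$-witness is one ball, one pair, or two $\nu$-witnesses, according to the alternative.

Give an initial set of diameter $R$ the weight $[\delta(1+R)^{-5}]^{9/10}$, and give a ball of stage $\nu$ the weight $\ell_\nu^{-4}$. By (9), (12) and Hölder's inequality, the probability of a witness is at most the product of its weights.

Let $q_\nu$ be the largest total weight of possible $\nu$-witnesses meeting a ball of radius $\ell_\nu$. A vertex belongs to at most $C$ possible pairs of each diameter, because long pairs have rows differing by at most one. Therefore

$$
q_{\nu+1}\le C\Big(\frac{\ell_{\nu+1}}{\ell_\nu}\Big)^4q_\nu^2+C\ell_{\nu+1}^2\big(\ell_\nu^{-7/2}+\ell_\nu^{-4}\big). \tag{13}
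$$

Small $\delta$ ensures $q_0\le\ell_0^{-1}$. If $q_\nu\le\ell_\nu^{-1}$, the right side is at most $C\ell_\nu^{-13/10}\le\ell_{\nu+1}^{-1}$. Hence $q_\nu\le\ell_\nu^{-1}$ for all $\nu$.

We can now prove Theorem 1. Let $\mu$ be maximal with $(\ell_{\mu+1}+3)d\le L$, and let $\Lambda$ have half-width $\lceil\ell_{\mu+1}\rceil$. All its pieces lie in $[-L,L]$, so the pattern beyond $L$ is determined by the orbit. For large $L$ we have $\ell_\mu\ge L^{3/4}$.

Run stages $0,\dots,\mu-1$. By (9) and (13), a pinned point remains within $r_\mu$ of the origin with probability at most

$$
C(r_\mu/\ell_\mu)^2q_\mu+Cr_\mu^2\ell_\mu^{-4}\le C\ell_\mu^{-9/10}.
$$

If there is none, apply the spin waves of stage $\mu$ once more, centered at the origin. This time take $s_\alpha\in\{0,1\}$ to be fair coins, and take the minimum defining $F_1$ over these two values. The proof of Lemma 3 is unchanged. At least half of the $J_\mu$ annuli thus succeed, except with probability $\ell_\mu^{-1}$.

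There is now no factor $w_I$ in (11). Given $\phi'$, the labels and the failed coins, the successful coins are therefore independent and fair. Let $\Sigma_0$ be the sum of the first $\lfloor c\log L\rfloor\le J_\mu/2$ of them, and condition on the rest. Within distance $8\ell_\mu$ of the origin, the stage-$\mu$ field is then a fixed function minus $\Sigma_0$.

Undoing stage $\nu$ has range $2r_\nu$ and commutes with integer shifts. Since $\sum_{\nu<\mu}2r_\nu\le\ell_\mu$, the conditional law of $z+\Sigma_0$ within distance $\ell_\mu$ of the origin does not depend on these coins. The pieces of these central blocks thus form a pattern independent of $\Sigma_0$, translated by $-\Sigma_0$.

At time $\tau/2$, these blocks contain all excitations with $|x|\le L^{3/4}$, provided $|\theta_0|\le\ell_\mu d/4$. By (7), this condition fails with probability at most $C\ell_\mu^{-2}\log L$. The errors sum to less than $L^{-1/2}$. Setting $\Sigma=\lfloor c\log L\rfloor-\Sigma_0$ completes the proof. ∎

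The loss of long-range order does not mean that the solid has disappeared at short distances. To see this, write $\Delta=7\zeta(6)\xi^{-6}$, where $\xi$ now denotes the classical spacing. Let $y_i=x_{i+1}-x_i$ be the gaps between the $N$ excitations in a chain of $\mathcal L$ sites. Define

$$
\mathcal D=\sum_iw(y_i/\xi)+\frac6\xi\Big(\mathcal L-\sum_iy_i\Big),\qquad w(u)=u^{-6}-1+6(u-1).
$$

Both terms are nonnegative, and $w(u)$ is at least a constant times $\min\{(u-1)^2,|u-1|\}$.

**Theorem 2.** *For $\xi\ge2$ and $0<\Omega\le\xi^{-13/2}$, the ground state satisfies*

$$
\frac\xi{\mathcal L}\langle\mathcal D\rangle\le C\Big(\Omega\,\xi^{13/2}+\xi^{-2}+\frac\xi{\mathcal L}\Big). \tag{14}
$$

*Proof.* We use convexity, as in the classical theory [2]. Expand the interaction between $n$th neighbors around $n\xi$:

$$
y^{-6}=7(n\xi)^{-6}-6(n\xi)^{-7}y+(n\xi)^{-6}w\big(y/(n\xi)\big).
$$

Sum over all pairs and use $\sum_i(x_{i+n}-x_i)\le n\mathcal L$. The terms proportional to $N$ cancel against $-\Delta N$. With $P=6\zeta(6)\xi^{-7}$, this leaves

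$$
H_0\ge-P\mathcal L-C\xi^{-6}+\xi^{-6}\mathcal D .
$$

The same expansion for the pattern $x_i=\lceil i\xi\rceil$ gives

$$
E_0\le-P\mathcal L+C\xi^{-6}+C\xi^{-9}\mathcal L .
$$

Since $w\ge60$ on $(0,1/2]$, we have $N\le1+2\mathcal L/\xi+\mathcal D/60$. Finally, use $h\sigma_x\le\epsilon n_x+h^2/\epsilon$ with $\epsilon=h\xi^{1/2}\le\xi^{-6}$. Combining these bounds gives

$$
\tfrac{59}{60}\xi^{-6}\langle\mathcal D\rangle\le3h\xi^{-1/2}\mathcal L+C\xi^{-9}\mathcal L+C\xi^{-6},
$$

which is (14). ∎

Take $\mathcal L\to\infty$ and then $\Omega\to0$ inside the wedge

$$
\Omega^{12/13}\ll\Delta\le c\,\Omega^{6/7}.
$$

By (14), the density is $(1+o(1))/\xi$, and all but a vanishing fraction of the gaps equal $\xi(1+o(1))$. Yet (2) and (3) hold at every point of the wedge. The two scales are therefore separated by a factor of order $\Omega^{-6/91}$, which diverges at weak drive.

The exponent in Theorem 1 agrees with the perturbative estimate of Ref. [1]. There a defect in the solid of period $q$ costs an energy of order $q^{-8}$ and hops with amplitude of order $\Omega^2/\Delta$. With $\Delta\sim q^{-6}$, the two balance at $\Delta\sim\Omega^{6/7}$. We have proved that no crystal extends beyond a line of this form, but not that the lobes reach it. Likewise, the exponent in (3) has the $k^2$ dependence predicted for a floating solid, while the matching lower bound on correlations remains open.

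The quantities in (2), (3) and (14) can be obtained from site-resolved images of the excitations. Our constants are far too crude to locate the melting at the periods of present experiments. The theorems instead cover the dilute limit, beyond the periods reached numerically, and show that there any weak drive terminates the devil's staircase at a spacing of at most order $\Omega^{-1/7}$.

---

[1] H. Weimer and H. P. Büchler, Phys. Rev. Lett. **105**, 230403 (2010).

[2] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[3] E. Sela, M. Punk, and M. Garst, Phys. Rev. B **84**, 085434 (2011).

[4] For the related hard-boson model, see P. Fendley, K. Sengupta, and S. Sachdev, Phys. Rev. B **69**, 075106 (2004).

[5] N. Chepiga and F. Mila, Phys. Rev. Lett. **122**, 017205 (2019).

[6] M. Rader and A. M. Läuchli, arXiv:1908.02068.

[7] S.-A. Liao, L.-P. Yang, and J. Zhang, arXiv:2606.16128.

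[8] J. Zhang et al., Nature Commun. **16**, 712 (2025).

[9] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[10] T. Richthammer, Commun. Math. Phys. **274**, 81 (2007).

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[12] P. Lammers, Probab. Theory Relat. Fields **182**, 531 (2022).

[13] S. Ott and F. Schweiger, arXiv:2505.16804.

[14] P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.

[15] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[16] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[17] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986).
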